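\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Cbar}{\overline{C}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
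\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Global Open Mirror Theorem for Toric Calabi-Yau 3-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a semi-projective toric Calabi-Yau 3-orbifold with a framed Aganagic-Vafa brane, inner or outer. The open mirror theorem of Fang-Liu-Tseng describes the germ of the disk potential at the limit point by means of the mirror curve. We determine the complete analytic continuation of this germ in flat coordinates.
\begin{enumerate}
\item The disk amplitude continues along a path if and only if the path lifts to the universal mirror curve, avoiding the ramification points and the singular curves whose vanishing cycles are not all A-cycles. For generic framing the same holds for every genus and every positive number of boundary circles.
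\item The mirror curve has a limit at the boundary of every flat disk over which it is defined and generically nondegenerate.
\item The closed genus zero potential continues exactly as long as the mirror curve is nondegenerate. Hence the closed potentials of all genera converge wherever the genus zero potential does.
\item For $\cX=[\bC^3/G]$ this domain of convergence is cut out by a positivity condition on the real mirror curve.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

The generating functions of open Gromov-Witten (GW) invariants of a toric Calabi-Yau 3-orbifold are power series in flat coordinates. When the variables are small, mirror symmetry identifies them with functions on a family of algebraic curves. A convergent series determines a complete analytic function, and one would like to know that the curves describe this function everywhere. Its singularities, and in particular the domain of convergence of the series, could then be read off from the curves.

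\subsection{Open mirror symmetry near the limit point}
Aganagic-Vafa \cite{AV} and Aganagic-Klemm-Vafa \cite{AKV} predict that the disk potential is an Abel-Jacobi map of the mirror curve. Fang-Liu \cite{FL} prove this for manifolds, and Fang-Liu-Tseng \cite[Theorem 1.1]{FLT} prove it for all semi-projective toric Calabi-Yau 3-orbifolds. The Remodeling Conjecture \cite{BKMP} extends the prediction to all genera through the topological recursion \cite{EO07}. It is proved by Eynard-Orantin \cite{EO15} for manifolds, by Fang-Liu-Zong \cite{FLZa,FLZ} for orbifolds with an outer brane, and by Fang-Liu-Yu-Zong \cite{FLYZ} for arbitrary collections of branes. These theorems are identities of germs at the limit point.

\subsection{Convergence and analytic continuation}
Convergence of GW potentials in some neighborhood of the limit point is known in much greater generality \cite{CI,CCIT20,Ir}. The conifold locus is expected to fix the actual radius of convergence in every genus \cite{BCOV,KZ}. Doran-Kerr \cite{DK} study this in genus zero for one-parameter families of elliptic mirror curves.

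After pullback by the mirror map, the potentials continue over the moduli space of smooth mirror curves. This underlies their modularity \cite{ABK} and the crepant transformation theorems of \cite{Yu,CTC}. It does not settle what happens in flat coordinates, because the mirror map is transcendental and is not proper. At a finite value of the flat coordinates the curve might escape to infinity or have no limit. A potential might also continue past a point where the curve ceases to exist.

\subsection{Summary of results}
Let $\cX$ be a semi-projective toric Calabi-Yau 3-orbifold with polygon $P$, and let $(\cL,f)$ be a framed Aganagic-Vafa brane. The brane may be inner or outer, effective or not. Let $t\in H^2_{\mathrm{CR},\bT}(\cX;\bC)$ be the flat coordinates, and let $H_a(X,Y)=0$ be the framed mirror curve with coefficients $a$. Precise definitions are in Section \ref{sec:setup}.

The flat coordinates are periods over a Lagrangian subspace $\Lambda$ of the homology of the compactified curve, the space of A-cycles. In Section \ref{sec:map} we define a complex manifold $\cM$ of mirror curves marked by a parallel transport of $\Lambda$. It contains a covering $\cM^\circ$ of the space of nondegenerate curves. A degenerate curve is included exactly when all nearby vanishing cycles lie in $\Lambda$ (Proposition \ref{prop:M}). The mirror map extends to a local biholomorphism $t$ on $\cM$. Put
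\[
\cC_n=\{(m,z_1,\dots,z_n)\in\cM\times((\bC^*)^2)^n:\ H_m(z_i)=0,\ \partial_YH_m(z_i)\neq0\text{ for all }i\}.
\]
The functions $t$ and $X_i=X(z_i)$ are local coordinates on $\cC_n$. Let $F_{g,n}$ be a component of the open GW potential of genus $g$ with $n\ge1$ boundary circles. We call $W_{g,n}=\prod_i(X_i\partial_{X_i})F_{g,n}$ the open amplitude.

\begin{theorem}\label{thm:main}
Let $g\ge0$ and $n\ge1$. The framing is arbitrary if $(g,n)=(0,1)$, and generic otherwise. Let $\gamma$ be a path in the space of $(t,X_1,\dots,X_n)$, $X_i\in\bC^*$, which starts near the limit point. If $(g,n)=(0,2)$, assume that $X_1\neq X_2$ on $\gamma$. Then $W_{g,n}$ continues analytically along $\gamma$ if and only if $\gamma$ lifts to $\cC_n$. In that case the mirror identities \eqref{eq:disk} and \eqref{eq:remodel} hold along the whole lift.
\end{theorem}

The case $(g,n)=(0,1)$ extends \cite[Theorem 1.1]{FLT} to the largest possible domain. Over nondegenerate curves the ``if'' part is implicit in the works cited above, and our main contribution is the converse. It rests on the following estimate.

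\begin{theorem}\label{thm:estimate}
Let $s\mapsto m(s)$ be a holomorphic map from the unit disk to $\cM$, such that $m(0)\in\cM^\circ$ and $t(m(s))$ is an affine function of $s$. Then $da/ds$ lies in the Hardy space $H^2$. In particular, the Taylor series of $a(s)$ converges absolutely on the closed disk.
\end{theorem}

The closed potentials $F_g$ behave differently at degenerate curves.

\begin{theorem}\label{thm:closed}
The potential $F_0$ continues analytically along a path which starts near the limit point if and only if the path lifts to $\cM^\circ$. In that case every $F_g$ continues along the path.
\end{theorem}

\begin{remark}
For a closed potential $F_g$ with $g\geq1$ we prove only one implication. We do not exclude that it continues along some path along which $F_0$ does not.
\end{remark}

\subsection{Applications}
By the domain of convergence of a series we mean the interior of the set where it converges absolutely. The first application concerns GW invariants alone.

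\begin{corollary}\label{cor:conv}
Let the framing be generic.
\begin{enumerate}
\item[(a)] Let $n\ge1$ and $2g-2+n>0$. A point $(t,X_1,\dots,X_n)$ lies in the domain of convergence of $F_{g,n}$ if and only if each $(t,X_i)$ lies in the domain of convergence of the corresponding component of $F_{0,1}$.
\item[(b)] Every $F_g$ converges on the domain of convergence $\Omega$ of $F_0$.
\end{enumerate}
\end{corollary}

The second application locates $\Omega$ for affine orbifolds. Call a real Laurent polynomial $H$ with Newton polygon $P$ \emph{positive} if $H(\bx)\ge c\max_{p\in P}\bx^p$ on $\bR_{>0}^2$ for some $c>0$.

\begin{theorem}\label{thm:affine}
Let $\cX=[\bC^3/G]$, where $G\subset SL(3,\bC)$ is a nontrivial finite diagonal group. Let $s=\sum s_v\one_v$, where $v$ runs over the elements of age one and all $s_v>0$. Put $\lambda_*=\sup\{\lambda:\lambda s\in\Omega\}$. Then the mirror polynomial at $t=-\lambda s$ is positive for $0\le\lambda<\lambda_*$. If $\lambda_*<\infty$, it converges as $\lambda\to\lambda_*$ to a polynomial which is not positive.
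\end{theorem}

Thus convergence stops exactly when the mirror curve first touches the closed positive quadrant of the toric surface.

\subsection{Overview of the paper}
Section \ref{sec:setup} fixes notation and states the results that we quote. Section \ref{sec:map} studies the mirror map and proves Theorem \ref{thm:estimate}. Its key consequence is that the inverse mirror map has no poles and no algebraic branching. Section \ref{sec:global} proves Theorems \ref{thm:main} and \ref{thm:closed} and Corollary \ref{cor:conv}. Section \ref{sec:affine} proves Theorem \ref{thm:affine}.

\section{Toric Calabi-Yau 3-Orbifolds and Their Mirror Curves}\label{sec:setup}

\subsection{The mirror map}
The fan of $\cX$ is the cone over a regular lattice triangulation of $P\subset\bR^2$. Let $V$ be the set of vertices of the triangulation. We call the vertices of $P$ itself \emph{corners}. Divide $\cA=P\cap\bZ^2$ into interior and boundary points, $\cA=\cA^\circ\sqcup\cA^\partial$, and put $\fg=|\cA^\circ|$.

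Let $\bT$ be the 3-torus of $\cX$. The space $H^2_{\mathrm{CR},\bT}(\cX;\bC)$ has a basis $\{e_p\}_{p\in\cA}$. Here $e_p$ is the equivariant divisor class if $p\in V$, and the unit of a sector of age one otherwise. We write $t=\sum t_pe_p\in\bC^\cA$. For $a\in\bC^\cA$ let $H_a=\sum a_p\bx^p$. The equivariant mirror map of \cite[Section 4.1]{FLT} is
\begin{equation}\label{eq:mirrormap}
t_p=\log a_p+A_p(q)\quad(p\in V),\qquad t_p=A_p(q)\quad(p\notin V),
\end{equation}
where the $A_p$ are hypergeometric series in the monomials $q^\beta=\prod_pa_p^{\langle D_p,\beta\rangle}$. It is convergent and invertible near the limit point $q=0$.

\subsection{Mirror curves}
We always assume that the corner coefficients are nonzero. Let $C\subset(\bC^*)^2$ be the curve $H_a=0$, and let $\Cbar$ be its closure in the toric surface $\bS$ of $P$. The punctures $\Cbar\setminus C$ are the roots of the restrictions of $H_a$ to the edges of $P$. We call $a$ \emph{nondegenerate} if $\Cbar$ is smooth and these roots are simple. Then $\Cbar$ is connected of genus $\fg$.

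For monomial coordinates $(X,Y)$ on $(\bC^*)^2$ we write $x=\log X$ and $y=\log Y$. A tangent vector to the space of coefficients is a polynomial $\psi$ supported on $\cA$. It defines the form
\[
\omega_\psi=\frac{\psi}{Y\partial_YH_a}\,dx,
\]
which is independent of the coordinates up to sign. On a nondegenerate curve it is holomorphic on $C$ and has at most simple poles at the punctures. The $\psi$ supported on $\cA^\circ$ correspond bijectively to the sections of the dualizing sheaf of $\Cbar$.

\subsection{A-cycles}
At the limit point $\Cbar$ degenerates to a nodal union of trinomial curves $\Cbar_\sigma$, one for each triangle $\sigma$. The dual $G_\sigma^*$ of the inertia group acts on $\Cbar_\sigma$, and $H^{1,0}(\Cbar_\sigma)$ and $H^{0,1}(\Cbar_\sigma)$ have no character in common. Let $\Lambda\subset H_1(\Cbar;\bC)$ be spanned by the vanishing cycles of this degeneration and by the eigencycles of the $\Cbar_\sigma$ which annihilate $H^{0,1}(\Cbar_\sigma)$. This is the Lagrangian subspace of A-cycles of \cite{FLZa,FLZ}. Let $\Lambda^\circ$ be its preimage in $H_1(C;\bC)$.

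A class which vanishes on $\Lambda$ comes from the nodal curve and is antiholomorphic on each component. Hence
\begin{equation}\label{eq:neg}
\sqrt{-1}\int_{\Cbar}\eta\wedge\bar\eta\le0\qquad\text{for every }\eta\in H^1(\Cbar;\bC)\text{ which vanishes on }\Lambda.
\end{equation}
This property is preserved by parallel transport.

\begin{theorem}[{\cite[Section 5]{FLZ}; for (a) see also \cite[Appendix A]{CCIT09}}]\label{thm:flat}
Near the limit point the following hold.
\begin{enumerate}
\item[(a)] $t_o=\log a_o$ for each corner $o$. The coordinates $t_p$ on an edge of $P$ with endpoint $o$ are related by an invertible affine map to $\log a_o$ and the logarithms of the roots on that edge.
\item[(b)] Fix a corner $o$. The one-forms $\psi\mapsto\int_\alpha\omega_\psi$ with $\alpha\in\Lambda^\circ$, together with $dt_o$, span the same complex vector space as the $dt_p$, $p\in\cA$.
\end{enumerate}
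\end{theorem}

By (a), the boundary coefficients are entire functions of $t^\partial=(t_p)_{p\in\cA^\partial}$. We therefore parametrize mirror curves by
\[
\cB=\{b=(t^\partial,(a_p)_{p\in\cA^\circ})\}\cong\bC^\cA .
\]
The degenerate locus $\cD\subset\cB$ is the zero set of the principal $\cA$-determinant \cite[Chapter 10]{GKZ}. Put $\cB^\circ=\cB\setminus\cD$. By Bertini's theorem and biduality \cite[Chapter 1]{GKZ}, there is a closed analytic set $\cD_2\subset\cB$ of codimension at least two such that every point of $\cD\setminus\cD_2$ has one of two types.
\begin{itemize}
\item[(T)] $\Cbar$ is smooth, and exactly two roots coincide.
\item[(N)] All roots are simple, and the only singularity of $\Cbar$ is one node. We denote its vanishing cycle by $\delta$.
\end{itemize}

\subsection{The mirror theorems near the limit point}
The framed brane determines a triangle with vertices $p_1,p_2,p_3$, rational weights $w_1,w_2,w_3$ with sum zero, and monomial coordinates $(X,Y)$ with $X=\bx^\nu$, $\nu=\sum w_ip_i$ \cite[Sections 3.7 and 4.3]{FLT}. Our $X,Y$ are called $x,y$ there. The open mirror map says that the A-model open variable is $X\exp(\sum w_it_{p_i})$. In terms of $(t,X)$ this is a global change of variables, so we use $X$ on both sides. All Novikov variables are set to one. The potentials are then Laurent series in the $X_i$ and in fixed roots of the $e^{t_p}$ with $p\in V$, and power series in the other $t_p$. We disregard the polynomial terms of $F_0$ and $F_1$.

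The open potentials take values in tensor powers of the Chen-Ruan cohomology of the classifying space of the stabilizer of the brane. By $F_{g,n}$ we mean any one component in the canonical basis $\{\phi_\eta\}$. Each $\eta$ labels a punctured disk or an annulus in $C$ on which $X$ is a coordinate. A path in Theorem \ref{thm:main} starts with each $z_i$ in the corresponding region. The theorem of \cite{FLT} reads
\begin{equation}\label{eq:disk}
W_{0,1}=\log Y-\ell(t),
\end{equation}
where $\ell$ is the constant term of the Laurent series of $\log Y$. The form $d\ell$ is a period over a cycle in $\Lambda^\circ$, so $\ell$ is affine by Theorem \ref{thm:flat}(b).

A \emph{generic} framing is one to which \cite{FLZ,FLYZ} apply. In particular $\nu$ is then parallel to no edge of $P$, and the zeros of $dx$ are simple on a general curve. Let $\omega_{0,2}=B$ be the fundamental bidifferential with zero periods on $\Lambda$. For $2g-2+n>0$ the topological recursion is
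\begin{equation}\label{eq:TR}
\omega_{g,n}(z_1,J)=\sum_{dx(\alpha)=0}\Res_{z=\alpha}\frac{\int_{\bar z}^zB(z_1,\cdot)}{2(y(z)-y(\bar z))\,dx(z)}
\Big(\omega_{g-1,n+1}(z,\bar z,J)+{\sum}'\omega_{g_1,|J_1|+1}(z,J_1)\,\omega_{g_2,|J_2|+1}(\bar z,J_2)\Big).
\end{equation}
Here $z\mapsto\bar z$ is the local involution. The inner sum is over $g_1+g_2=g$ and $J_1\sqcup J_2=J$, and omits the terms containing $\omega_{0,1}$.

\begin{theorem}[{\cite[Section 7]{FLZ}, \cite[Theorem 1.1]{FLYZ}}]\label{thm:local}
Let the framing be generic. Near the limit point, for $(g,n)\ne(0,1)$ and $n\geq1$,
\begin{equation}\label{eq:remodel}
W_{g,n}\,dx_1\cdots dx_n=\pm\,\omega_{g,n},
\end{equation}
except that $dX_1dX_2/(X_1-X_2)^2$ is subtracted from $\omega_{0,2}$ when the two regions coincide. For a constant vector $v$ in the $t$-space put $\omega_v=\omega_{\partial_va}$. Up to additive constants,
\begin{equation}\label{eq:closed}
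\partial_v^3F_0=\pm\sum_{dx(\alpha)=0}\Res_\alpha\frac{\omega_v^3}{dx\,dy},\qquad
\partial_vF_g=\pm\sum_{dx(\alpha)=0}\Res_{z=\alpha}\,\omega_{g,1}(z)\int^z\omega_v\quad(g\geq1).
\end{equation}
The periods of $\omega_v$ are affine functions of the second derivatives of $F_0$.
\end{theorem}

We have written the closed sector in the form given by the variational formula \cite[Theorem 5.1]{EO07}.

\section{Analytic Continuation of the Mirror Map}\label{sec:map}

\subsection{The Riemann domain of the mirror map}
Whenever we continue $t$ along a path in $\cB^\circ$, we also transport $\Lambda$.

\begin{lemma}\label{lem:codim1}
\begin{enumerate}
\item[(i)] The map $t$ continues along every path in $\cB^\circ$, and each branch is a local biholomorphism.
\item[(ii)] At a point of type (T), or of type (N) with $\delta\in\Lambda$, the branch extends to a local biholomorphism. The bidifferential $B$ extends holomorphically away from the node.
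\item[(iii)] At a point of type (N) with $\delta\notin\Lambda$, no nonzero power of the local monodromy fixes the branch.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $dt_p$ continue by Theorem \ref{thm:flat}(b). A vector in the kernel of $dt$ is killed by $dt^\partial$, so it is a polynomial $\psi$ supported on $\cA^\circ$. The form $\omega_\psi$ is then holomorphic and vanishes on $\Lambda$. By \eqref{eq:neg} it is zero.

(ii) The loops around the punctures contribute only the coordinates $t^\partial$. A basis of $\Lambda$ can be represented by cycles which avoid the punctures and a neighborhood of the tangency point or the node. In case (N) this holds because $\Lambda\cdot\delta=0$. The periods over these cycles extend holomorphically, and so does $t$.

In case (T) the argument of (i) shows that $dt$ is injective. In case (N) let $\psi\in\ker dt$. The period of $\omega_\psi$ over $\delta$ vanishes, so $\omega_\psi$ is holomorphic on the normalization. Lift its class to the nodal curve and pull it back to a nearby smooth curve. The result vanishes on $\Lambda$ and has the same Hermitian square as $\omega_\psi$. So $\psi=0$ by \eqref{eq:neg}.

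In both cases we have shown that the sections of the dualizing sheaf have a holomorphic frame $\{\omega_i\}$ dual to a basis $\{\alpha_i\}$ of $\Lambda$. Take any family $B'$ of fundamental bidifferentials which extends holomorphically, as in \cite[Chapter III]{Fay}. Then $B=B'-\sum_{i,j}(\int_{\alpha_i}\int_{\alpha_j}B')\,\omega_i\omega_j$ extends too.

(iii) Since $\Lambda$ is Lagrangian, some $\alpha\in\Lambda^\circ$ has $\alpha\cdot\delta\neq0$. The $k$-th power of the monodromy adds $\pm k(\alpha\cdot\delta)\delta$ to $\alpha$. The one-form $\psi\mapsto\int_\delta\omega_\psi$ is nonzero, because it tends to a nonzero multiple of evaluation at the node.
\end{proof}

\begin{definition}
Let $\cM\to\cB$ be the universal cover of the Riemann domain of $t$, that is, of the manifold of all germs obtained from \eqref{eq:mirrormap} by analytic continuation in $\cB$. Let $\cM^\circ$ be the part over $\cB^\circ$.
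\end{definition}

\begin{proposition}\label{prop:M}
Let $O\subset\cB$ be a ball. A branch of $t$ at $b\in O\cap\cB^\circ$ extends to $O$ if and only if, for every path in $O\cap\cB^\circ$ from $b$ to a point of $O$ of type (N), the vanishing cycle lies in $\Lambda$. The map $t:\cM\to\bC^\cA$ is a local biholomorphism.
\end{proposition}

\begin{proof}
The condition is necessary by Lemma \ref{lem:codim1}(iii). If it holds, the branch continues along all paths in the simply connected set $O\setminus\cD_2$, and it extends to $O$ by Hartogs' theorem. Its Jacobian has no zero outside $\cD_2$, so it has no zero.
\end{proof}

The group $\pi_1(\cM^\circ)$ is generated by meridians of the degenerate locus, and these preserve $\Lambda$. So $\Lambda$ and $B$ are single valued on $\cM^\circ$. By a \emph{section} we mean a holomorphic local section of $t:\cM\to\bC^\cA$. It gives a branch $a(t)$ of the inverse mirror map.

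\subsection{Proof of Theorem \ref{thm:estimate}}
We use the squared norm of the form $\omega=\omega_{\dot a}$, where $\dot a=da/ds$. When $\omega$ is holomorphic, this is the special K\"ahler metric familiar from Seiberg-Witten theory. In general it has to be regularized at the punctures.

Choose monomial coordinates with $X=\bx^\nu$ and $\nu$ parallel to no edge of $P$. They need not come from the brane. The boundary coefficients are holomorphic on the closed disk, and the corner coefficients are bounded away from zero. Let $D(s)$ be the product of the discriminants of the edges. After rescaling the norm and $D$ by constants, we have $\|a\|\ge1$ and $|D|\le1$. The letters $c,K,K_1$ denote positive constants independent of $s$. In Steps 1--3 the point $s$ lies outside the discrete set where $a(s)$ is degenerate.

\emph{Step 1: a superharmonic function.} By Theorem \ref{thm:flat}(b), the residues $r_j$ of $\omega$ and its periods on $\Lambda^\circ$ do not depend on $s$. The function $X$ has a zero or a pole of some order $k_j>0$ at the $j$-th puncture. Put
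\[
I(R)=\frac{\sqrt{-1}}2\int_{C\cap\{|\log|X||\le R\}}\omega\wedge\bar\omega,\qquad
\kappa=2\pi\sum_j\frac{|r_j|^2}{k_j},\qquad h(s)=\lim_{R\to\infty}\big(I(R)-\kappa R\big).
\]
Locally in $s$, cut $C$ along a symplectic basis of $\Cbar$ and along paths from a base point to the punctures. The Riemann bilinear relations give
\[
h=\frac{\sqrt{-1}}2\sum_{i=1}^{\fg}\big(\Pi_i\overline{\Pi'_i}-\Pi'_i\overline{\Pi_i}\big)-2\pi\,\mathrm{Re}\sum_j\bar r_jL_j+\mathrm{const}.
\]
Here $\Pi_i,\Pi_i'$ are the periods of $\omega$, and $L_j$ is its integral along the $j$-th path, regularized by subtracting a multiple of $\log X$. These functions are holomorphic in $s$. The Gauss-Manin derivative $\eta$ of $[\omega]$ has no residues, so it is a class on $\Cbar$, and it vanishes on $\Lambda$. Therefore
\begin{equation}\label{eq:super}
\partial_s\partial_{\bar s}h=\frac{\sqrt{-1}}2\int_{\Cbar}\eta\wedge\bar\eta\le0 .
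\end{equation}

\emph{Step 2: the ends of the curve.} Let $U$ be the affine variety of coefficients with nonzero corners and simple roots on all edges. The subscheme $H=Y\partial_YH=0$ of $U\times\bS$ misses the toric boundary, by the choice of $\nu$. It is thus proper and affine over $U$, hence finite. So the functions $X^{\pm1}$ on it are integral over $\cO(U)$. It follows that all branch values of $X:C\to\bC^*$ satisfy
\[
|\log|X||<R_0:=K_1(1+\log\|a\|-\log|D|),\qquad K_1\geq1 .
\]
The part of $C$ where $|\log|X||\geq R_0$ is then a union of punctured disks. By Parseval's identity on each of them, $I(R)-I(R_0)\ge\kappa(R-R_0)$ for $R\geq R_0$. Hence
\begin{equation}\label{eq:ends}
I(1)\le I(R_0)\le h+\kappa R_0 .
\end{equation}

\emph{Step 3: recovering $\dot a$ from $\omega$.} As a Laurent polynomial in $Y$, $H$ has extreme coefficients which are monomials in $X$. Let $o$ be the corner of highest degree in $Y$, and let $Y_i(X)$ be the roots. For general $X$, partial fractions give
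\[
\frac{H_{\dot a}}{H_a}(X,Y)=\frac{\dot a_o}{a_o}+\sum_i\frac{\omega}{dx}(X,Y_i)\,\frac{Y_i}{Y-Y_i}.
\]
Integrate absolute values over the set $|\log|X||\le1$, $|\log|Y||\le1$. The left side gives at least $c\|\dot a\|/\|a\|$. The term $\dot a_o/a_o=\dot t_o$ is constant. The area integral of $|Y_i|/|Y-Y_i|$ over the annulus is bounded uniformly in $Y_i\in\bC^*$. By the Cauchy-Schwarz inequality the right side gives at most $K(1+I(1)^{1/2})$. With \eqref{eq:ends} we obtain
\begin{equation}\label{eq:key}
c\,\frac{\|\dot a\|^2}{\|a\|^2}\le\tilde h+K(1+\log\|a\|),\qquad \tilde h=h-\kappa K_1\log|D|.
\end{equation}

\emph{Step 4: averaging.} The function $\tilde h$ is superharmonic off a discrete set. By \eqref{eq:key} it is locally bounded below, so it extends superharmonically to the disk. Its mean over each circle $|s|=r$ is at most $\tilde h(0)$. Let $T(r)$ and $S(r)$ be the means of $\log\|a\|$ and of $\|\dot a\|^2/\|a\|^2$ over this circle. Then
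\[
S(r)\le K(1+T(r)),\qquad T'(r)\le S(r)^{1/2}.
\]
So $T$ and $S$ are bounded on $[0,1)$. The oscillation of $\log\|a\|$ on the circle is at most $2\pi S(r)^{1/2}$, so $a$ is bounded. The bound on $S$ now says that $\dot a\in H^2$. The Taylor coefficients of $a$ are summable by the Cauchy-Schwarz inequality. \qed

\begin{corollary}\label{cor:ball}
Let $m\in\cM^\circ$, and suppose that the largest ball centered at $t(m)$ over which the section through $m$ extends has finite radius. Then the mirror curve converges along every radius of the ball. For at least one radius, the limit is a singular curve near which the condition of Proposition \ref{prop:M} fails.
\end{corollary}

\begin{proof}
The limits exist by Theorem \ref{thm:estimate}. If the condition holds near a limit, then $t$ is a local biholomorphism there, and the section extends across the end of that radius. This cannot happen for all radii.
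\end{proof}

\subsection{Algebraic singularities are removable}
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:contract}
Let $b$ be a holomorphic map from a complex manifold to $\cB$, which sends the complement of a smooth connected hypersurface $E$ into $\cB^\circ$. Suppose that a branch of $t\circ b$ extends holomorphically across $E$ and restricts to an immersion of $E$. Then $b|_E$ is an immersion at general points.
\end{lemma}

\begin{proposition}\label{prop:remove}
Let $N\subset\bC^\cA$ be a ball, and consider the germ of a section at a point of $N$. If its coefficients $a_p(t)$ are algebraic over the field of meromorphic functions on $N$, then the section extends to $N$.
\end{proposition}

\begin{proof}
There are a connected normal complex space $N'$, a finite surjection $\pi:N'\to N$, and a map $b$ from $N'$ to $\cB$ with meromorphic components which continues the germ. Let $Z\subset N'$ be a hypersurface containing the singular locus, the ramification of $\pi$, the poles of $b$, and $b^{-1}(\cD)$. On the connected set $N'\setminus Z$ we have $t\circ b=\pi$ for suitable branches of $t$, by analytic continuation.

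Suppose that $b$ has a polar divisor, and let $e$ be a general point of it. Take a complex line through $\pi(e)$ which is not contained in $\pi(Z)$. In it take a small open disk which misses $\pi(Z)$ and has $\pi(e)$ on its boundary. This disk has a lift to $N'$ with $e$ in its closure. The lift gives a disk in $\cM^\circ$ on which $a$ is unbounded, contrary to Theorem \ref{thm:estimate}. Since $N'$ is normal, $b$ is holomorphic.

The finite map $\pi$ is generically an immersion on each component of $Z$. By Lemma \ref{lem:contract}, no component is mapped into $\cD_2$. So $Z_2=\pi(b^{-1}(\cD_2))$ has codimension at least two in $N$.

Let $e\in N'$ with $b(e)\notin\cD_2$. If $b(e)$ has type (N), then some small loop in $N'\setminus Z$ near $e$ maps to a positive multiple of the meridian of $\cD$. Since $t\circ b=\pi$ is single valued, Lemma \ref{lem:codim1}(iii) gives $\delta\in\Lambda$. So in all cases the branch of $t$ is biholomorphic near $b(e)$, and $b=t^{-1}\circ\pi$ near $e$.

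Thus the section continues along every path in $N\setminus Z_2$, which is simply connected. By Hartogs' theorem we get a holomorphic map $N\to\cB$. Its Jacobian has no zero outside $Z_2$, hence no zero. Its local inverses are continuations of $t$, so it lifts to $\cM$.
\end{proof}

\section{Global Mirror Symmetry for the Amplitudes}\label{sec:global}

\subsection{The topological recursion at degenerate curves}\label{sec:local}
In this subsection the framing is generic. We first record local models for the two types of degeneration.

At a general point of type (N) we have $\partial_Y^2H\ne0$ at the node. To see this, move the node to $(1,1)$ and let $j(p)$ be the exponent of $Y$ in $\bx^p$. If $\sum j(p)^2a_p$ vanished for all $H_a$ singular at $(1,1)$, then $j^2$ would agree on $\cA$ with an affine function. So $\cA$ would lie on two lines parallel to $\nu$, or on a parabola. In the first case $P$ has an edge parallel to $\nu$. In the second case all lattice points of $P$ are corners, so $P$ is a unimodular triangle or a parallelogram. The triangle has no nodal curves, and a parallelogram cannot be inscribed in a parabola.

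By Weierstrass preparation, the nearby curves therefore contain a neck
\begin{equation}\label{eq:neck}
x=x_0+\rho(\zeta+\zeta^{-1}),\qquad y=y_0(x)+\rho\,y_1(x)(\zeta-\zeta^{-1}),\qquad y_1\neq0 .
\end{equation}
Here $\rho^2$ is a local equation of $\cD$. The functions $\rho\zeta$ and $\rho/\zeta$ are holomorphic on the total space of the family, which is smooth.

At a point of type (T), take monomial coordinates $(\xi,w)$ in which the boundary divisor is $\xi=0$. Then $w$ is a coordinate on $\Cbar$ near the tangency point, and
\begin{equation}\label{eq:tangent}
X=\xi^kw^l,\quad k\neq0,\qquad y=\mathrm{const}\cdot x\pm k^{-1}\log w .
\end{equation}
The function $\xi w^{l/k}$ is a double cover on a small disk in $\Cbar$ which contains the two colliding punctures.

\begin{proposition}\label{prop:regular}
For $2g-2+n>0$, the function $\omega_{g,n}/dx_1\cdots dx_n$ is holomorphic on $\cC_n$. The same holds for $\omega_{0,2}$ off the diagonal.
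\end{pro position}

\begin{proof}
By Hartogs' theorem it suffices to work near a curve which is nondegenerate, or is a general curve of type (T) or (N). For $\omega_{0,2}$ we use Lemma \ref{lem:codim1}. We then argue by induction on $2g-2+n$. We group the zeros of $dx$ by their limit points, and replace the residues in \eqref{eq:TR} over each group by an integral over a contour of unramified smooth points. The contours are chosen so small that they do not enclose any $z_i$.

Suppose that the limit is a smooth point of $C$. Then $y$ is a coordinate on a disk around it, which $x$ maps properly onto a fixed disk. By a theorem of Bouchard-Eynard (\cite{BE}, with a full treatment in \cite[Sections 3 and 5]{BBCKS}), the residues in this disk add up to an integral over its boundary. The integrand is a universal expression in primitives of $B$ and in the forms $\omega_{g',n'}$ with smaller $2g'-2+n'$, evaluated at the $z_i$ and at distinct points of one fiber of $x$. Its denominators are products of $dx$ and of differences of $y$ at these points. So the integral is holomorphic by induction.

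In case (T), the involution of the double cover in \eqref{eq:tangent} is defined on the whole disk. The denominator $(y(z)-y(\bar z))dx$ is single valued there and vanishes only at the fixed point. The lower forms have no poles at the punctures. So the residue equals the integral over the boundary of the disk, which is holomorphic.

In case (N), the involution is $\zeta\mapsto\zeta^{-1}$ on the whole neck, and the denominator vanishes only at $\zeta=\pm1$. On the neck, $B(z_1,\cdot)$ is $d\zeta/\zeta$ times the sum of a power series in $\rho\zeta$ and a power series in $\rho/\zeta$. The constant term vanishes because $\delta\in\Lambda$. So $B(z_1,\cdot)$ has a primitive which is holomorphic on the total space. The two residues thus add up to a holomorphic integral over the two boundary circles of the neck.
\end{proof}

For a detailed study of the recursion on such a neck, with applications to closed potentials, see \cite{CCFZ}.

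\subsection{Proof of Theorem \ref{thm:main}}
If $\gamma$ lifts, then the right sides of \eqref{eq:disk} and \eqref{eq:remodel} provide the continuation, by Proposition \ref{prop:regular}.

Conversely, suppose that $W_{g,n}$ continues along $\gamma$ and that $\gamma$ lifts on $[0,s_*)$. We must extend the lift through $s_*$. Choose a product $N\times\Delta_1\times\dots\times\Delta_n$ of a ball and disks around $\gamma(s_*)$ on which $W_{g,n}$ is holomorphic. For $(g,n)=(0,2)$ we take the disks disjoint and add back the term subtracted in Theorem \ref{thm:local}. The lift provides a section over a small open set $N_0\subset N$. After moving $N_0$ slightly, we may assume that its curves are general.

\emph{Step 1: the section extends to $N$.} By Proposition \ref{prop:remove} it suffices to show that $a(t)$ is algebraic over the field $\mathcal K$ of meromorphic functions on $N$.

Let $(g,n)=(0,1)$. Then $Y(t,X)=\exp(W_{0,1}+\ell)$ is holomorphic on $N\times\Delta_1$. Consider the monomials $\bx^p$, $p\in\cA$, evaluated at $(X,Y(t,X))$. For $t\in N_0$ the linear relations among these functions of $X$ are the multiples of $a(t)$, because $H_{a(t)}$ is irreducible with Newton polygon $P$. Cramer's rule, applied to their Taylor coefficients, shows that $a_p/a_o\in\mathcal K$ for a corner $o$. Since $a_o=e^{t_o}$, we get $a_p\in\mathcal K$.

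Let $(g,n)\ne(0,1)$. On a general curve, and for general $z_2,\dots,z_n$, the function $\omega_{g,n}/dx_1\cdots dx_n$ of $z_1$ has a pole at every zero $\alpha$ of $dx$. This is clear for $\omega_{0,2}$. In the other cases it follows from the graph sum formula \cite[Theorem 3.7]{DOSS}: the coefficient of the highest pole is a nonzero multiple of $\prod_{i\ge2}B(\alpha,z_i)$ and of
\[
\int_{\overline{\cM}_{g,n}}\psi_1^{3g-3+n}=\frac1{24^gg!}.
\]
Fix general $X_2,\dots,X_n$ and put $w(t,X)=W_{g,n}(t,X,X_2,\dots,X_n)$. For $t\in N_0$ this is a branch of a rational function of bounded degree on $\Cbar$. So for some $d$ the functions $X^iw^j$, $0\le i,j\le d$, are linearly dependent for every $t\in N_0$. All maximal minors of the matrix of their Taylor coefficients then vanish on $N$. Hence there is a nonzero $Q\in\cO(N)[X,w]$ with $Q(t,X,w(t,X))=0$.

For $t\in N_0$ this relation holds on the whole curve. The leading coefficient of $Q$ in $w$ must therefore vanish at the poles of $w$ in $C$. Thus each branch value $X_\alpha=X(\alpha)$ is algebraic over $\mathcal K$.

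The boundary coefficients lie in $\mathcal K$. It remains to see that they and the algebraic functions $X_\alpha(a)$ have injective differential. For $\psi$ supported on $\cA^\circ$ we have
\[
d\log X_\alpha(\psi)=-\frac{\psi}{X\partial_XH}(\alpha).
\]
If this vanishes for all $\alpha$, then the holomorphic form $\omega_\psi$ vanishes at $2\fg-2+|\cA^\partial|$ points. So $\psi=0$, and Step 1 is complete.

\emph{Step 2: the points $z_i$ extend.} For $(g,n)=(0,1)$ let $S$ be the graph of $Y(t,X)$. In the other cases $X:C\to\bC^*$ is finite, because the framing is generic. The tuples $(t,z_1,\dots,z_n)$ with $t\in N$, $H_{a(t)}(z_i)=0$ and $X(z_i)\in\Delta_i$ then form a finite cover of $N\times\prod\Delta_i$. Let $S$ be the irreducible component which contains the lifted path just before $s_*$. The mirror identity holds on a dense open subset of $S$.

Suppose that some $\partial_YH(z_i)$ has a zero on $S$. It then vanishes on an irreducible hypersurface $S'\subset S$. If $S'$ dominates $N$, then at a general point of $S'$ the curve is general, $z_i$ is a zero of $dx$, and the other $z_j$ are general. At such a point $Y$ is not a holomorphic function of $X$, and for $(g,n)\neq(0,1)$ the function $\omega_{g,n}/dx_1\cdots dx_n$ has a pole. This contradicts the holomorphy of $W_{g,n}$. If $S'$ does not dominate $N$, then it lies over $Z\times\prod\Delta_i$ for a hypersurface $Z\subset N$, and the curves over $Z$ are nonreduced. This is impossible, because $N\to\cB$ is a local biholomorphism and the nonreduced curves lie in $\cD_2$.

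So $S$ is a connected finite unramified cover of $N\times\prod\Delta_i$, and the projection is an isomorphism. Its inverse extends the lift through $s_*$. \qed

\subsection{Proof of Theorem \ref{thm:closed}}
Over $\cM^\circ$ the sums in \eqref{eq:closed} are integrals over small circles around the zeros of $dx$. They are holomorphic by Proposition \ref{prop:regular}. So all $F_g$ continue along every path which lifts to $\cM^\circ$.

For the converse, let $N$ be a ball on which a branch of $F_0$ is holomorphic, and suppose that the corresponding section exists near one point of $N$, with values in $\cM^\circ$. We show that it extends to a section $N\to\cM^\circ$. If $\fg=0$, then $t:\cM\to\bC^\cA$ is an isomorphism, and only Step 3 is needed.

\emph{Step 1: the region where the Hodge form is positive.} For $v\in\bC^{\cA^\circ}$ the form $\omega_v$ is holomorphic. By Theorem \ref{thm:local} its class extends to a holomorphic map from $N$ to the fixed space $H^1(\Cbar;\bC)$. Let $h_v(t)$ be the Hermitian square of this class. It is real analytic, and it is superharmonic by the computation \eqref{eq:super}. Let $N^+$ be the component through our point of the set where $h_v>0$ for all $v\neq0$. On $N^+$ we get a holomorphic map to the moduli space of principally polarized abelian varieties, which continues $t\mapsto\mathrm{Jac}(\Cbar)$.

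The algebraic map which sends $a$ to its boundary coefficients and to $\mathrm{Jac}(\Cbar)$ is generically finite. Indeed, there is an irreducible rational curve with Newton polygon $P$, simple roots, and $\fg$ nodes, for example a Harnack curve \cite[Section 3]{Ol}. A polynomial supported on $\cA^\circ$ which vanishes at all the nodes gives a holomorphic form on $\bP^1$, so it is zero. Hence the boundary coefficients and the smoothing parameters of the nodes are local coordinates. Up to units, these parameters are the exponentiated diagonal entries of the period matrix \cite[Chapter III]{Fay}.

So $a(t)$ is algebraic over the meromorphic functions on $N^+$. By Proposition \ref{prop:remove}, the section continues along every path in $N^+$.

\emph{Step 2: $N^+=N$.} Otherwise some $h_v$ with $v\neq0$ vanishes at a boundary point of $N^+$ in $N$. By the minimum principle it takes negative values. So $N\setminus N^+$ has interior points, and the boundary of the semianalytic set $N^+$ contains a piece of a smooth real hypersurface.

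Take a general complex line which crosses this piece along an arc. A branch of the section is defined on one side of the arc, and it is not everywhere degenerate. Each point of the arc lies on the boundary of a disk on that side, so by Theorem \ref{thm:estimate} $a$ has a nontangential limit there. The limit is degenerate, since otherwise the section would extend and all $h_v$ would be positive at that point. So the principal $\cA$-determinant of $a$ has nontangential limit zero along the arc. By the Luzin-Privalov theorem it vanishes identically, a contradiction. The section therefore extends to a map $N\to\cM$.

\emph{Step 3: its curves are nondegenerate.} Otherwise it meets a general point of type (N) or (T). We show that some $\partial_v^3F_0$ is unbounded there. In \eqref{eq:closed}, the zeros of $dx$ away from the node or the tangency point give a bounded contribution.

In case (N) we have $\delta\in\Lambda^\circ$, so there is a constant $v$ with $\omega_v=d\zeta/\zeta+O(\rho)$ near $\zeta=\pm1$ in \eqref{eq:neck}. Each of the two residues is $(1+O(\rho))/(4\rho^2y_1(x_0))$.

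In case (T) write $w=w_0+\rho\zeta$, with the two punctures at $\zeta=\pm1$. Choose $v$ so that $\omega_v$ has residues $\pm1$ there. Near $\zeta=0$,
\[
\omega_v=\frac{2\,d\zeta}{\zeta^2-1}+O(\rho),\qquad dx=\frac{2k\zeta\,d\zeta}{\zeta^2-1}+O(\rho).
\]
At the zero of $dx$ we have $dy=\pm\rho\,d\zeta/(kw)$ by \eqref{eq:tangent}. So the residue has exact order $\rho^{-1}$.

In both cases $\partial_v^3F_0$ is unbounded, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:conv}}
The domain of convergence of one of our series is a logarithmically convex Reinhardt domain, complete in the variables $t_p$ with $p\notin V$. In the coordinates $(t,\log X_i)$ it is contractible. Conversely, suppose that the sum of the series continues along all paths in such a domain. Then it is single valued in these coordinates, and it keeps its periodicity. So its Laurent series converges on that domain. Part (b) now follows from Theorem \ref{thm:closed}.

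For (a), consider the fiber product over the $t$-space of the domains of convergence of the disk potentials. It is a domain of the above kind. By Theorem \ref{thm:main} for disks, every path in it lifts to $\cC_n$. So $W_{g,n}$ converges there.

Conversely, by Theorem \ref{thm:main} the domain of convergence of $W_{g,n}$ lifts to $\cC_n$. The function $\log Y(z_i)$ is locally independent of the $X_j$ with $j\neq i$, and the projection to $(t,\log X_i)$ has convex fibers. So $\log Y(z_i)$ descends to the image, and $W_{0,1}$ converges there.

Finally, $F_{g,n}$ and $W_{g,n}$ have the same domain of convergence, since all winding numbers are nonzero. \qed

\section{Affine Orbifolds}\label{sec:affine}

Let $\cX=[\bC^3/G]$, so that $P$ is a triangle with corners $p_1,p_2,p_3$. We set $t_{p_i}=0$, so that $a_{p_i}=1$. Let $u=(u_1,u_2,u_3)$ be the weights of $\bT$ on $\bC^3$. We use the Perron-Frobenius theorem, as Galkin-Golyshev-Iritani \cite{GGI} do for the quantum cohomology of Fano manifolds.

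\subsection{Equivariant quantum cohomology}
Let $\widehat\bS$ be the affine cone over $\bS$, with coordinate functions $\chi_p=\bx^pz$. Let $c_i(p)$ be the barycentric coordinates of $p$, and put
\[
\sW=\sum_pa_p\chi_p,\qquad \Psi_a=\Big(\sum_pc_i(p)a_p\chi_p\Big)_{i=1,2,3}:\widehat\bS\to\bC^3 .
\]
For nondegenerate $a$ the map $\Psi_a$ is finite and flat of degree $|G|$. If all $u_i\neq0$, the fiber $\Psi_a^{-1}(u)$ lies in the torus. It is then the critical scheme of $\sW-\sum u_i\log\chi_{p_i}$.

Near the limit point the equivariant quantum product $*$ converges, and it is isomorphic as a Frobenius algebra to the functions on this scheme with the residue pairing (\cite{CCIT20}; see also \cite[Section 4]{FLZ}). The isomorphism sends $e_v$ to $\partial\sW/\partial t_v$. It therefore sends the quantum Euler class $E$, the sum of the products of dual basis vectors, to the logarithmic Hessian determinant $\Hess$ of $\sW$. This determinant is a polynomial in the $a_p\chi_p$. So for every polynomial $\Phi$,
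\begin{equation}\label{eq:trace}
\tr\Phi\big((e_v*)_v,E*\big)=\sum_{\Psi_a^{-1}(u)}\Phi\big((\partial\sW/\partial t_v)_v,\Hess\big).
\end{equation}
This identity persists as long as the product converges and $a(t)$ is nondegenerate.

\begin{lemma}\label{lem:pos}
At $t=-\lambda s$, the structure constants of $*$ in the basis $\{\one_h\}_{h\in G}$ are polynomials in $u$ whose coefficients are power series in $\lambda$ with nonnegative coefficients.
\end{lemma}

\begin{proof}
A genus zero $n$-point invariant is an integral over an $(n-3)$-dimensional space of admissible $G$-covers. The $i$-th axis contributes either $1/u_i$ or
\[
\sum_k(-1)^kc_k(\bE_i)\,u_i^{r_i-k},
\]
where $\bE_i$ is a direct summand of rank $r_i$ of the Hodge bundle of the cover. Such a bundle is nef \cite{Ko}. The number $\int\prod_ic_{k_i}(\bE_i)$ is the top Chern number of the nef bundle $\bigoplus_i\bE_i\boxtimes\cO_{\bP^{r_i-k_i}}(1)$ on the product with $\prod_i\bP^{r_i-k_i}$. It is nonnegative by \cite{BG}. So all coefficients of the invariant have sign $(-1)^{n-3}$, and this sign is cancelled by the $n-3$ insertions of $-\lambda s$. The nonzero entries of the inverse of the pairing are positive multiples of monomials in $u$.
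\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}
Let $\lambda_0>0$ be the least radius of convergence of the series in Lemma \ref{lem:pos}. The signs found in its proof show that the product converges absolutely for $|t_v|<\lambda_0s_v$. So does $F_0$, and hence $\lambda_0\le\lambda_*$. By Theorem \ref{thm:closed}, the mirror polynomial $a(\lambda)$ at $t=-\lambda s$ is holomorphic and nondegenerate for $|\lambda|<\lambda_0$. It is real for real $\lambda$, and $a(0)$ is positive.

A limit of positive polynomials which is not positive has a singular point in $\bR^2_{>0}$ or a double root on an edge. So $a(\lambda)$ is positive for $0\le\lambda<\lambda_0$. We may assume that $\lambda_0<\infty$. Then $a(\lambda_0)$ exists by Theorem \ref{thm:estimate}. If it is not positive, it is degenerate, so $\lambda_*=\lambda_0$ and we are done. Assume that it is positive, and fix a general $u\in\bR_{>0}^3$.

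\emph{Step 1: $a(\lambda_0)$ is degenerate.} The series $Z(\lambda)=\tr(E*)^{2|G|-1}$ is the value of the Frobenius algebra on a closed surface of genus $2|G|$. For any connected trivalent graph of that genus, it is a sum of products of three-point functions and inverse pairings. Given $h_1,h_2,h_3\in G$, take $|G|$ vertices labelled by this triple and attach their legs to the leaves of a trivalent tree. Since $(h_1h_2h_3)^{|G|}=1$, the tree has a labelling whose three-point functions are positive at $\lambda=0$. So $Z$ dominates, term by term, a positive multiple of the $|G|$-th power of each three-point function.

Hence $Z$ has nonnegative coefficients and radius of convergence exactly $\lambda_0$. By Pringsheim's theorem it is singular at $\lambda_0$. By \eqref{eq:trace} and Lemma \ref{lem:codim1}(i), this forces $a(\lambda_0)$ to be degenerate.

\emph{Step 2: the product is bounded on $[0,\lambda_0)$.} The elements of age one generate $G$, so the nonnegative matrix $\sum_ve_v*$ is irreducible. Its spectral radius is a simple eigenvalue. By \eqref{eq:trace} it singles out one point $\mathbf w(\lambda)\in\Psi_a^{-1}(u)$. This point is real and continuous in $\lambda$, it lies in the torus, and it is positive at $\lambda=0$. So it stays in the positive orthant.

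The positive eigenvector of $\sum_ve_v*$ is also an eigenvector of the commuting nonnegative matrix $E*$. So $\Hess(\mathbf w)$ is the spectral radius of $E*$. Now $\sW(\mathbf w)=u_1+u_2+u_3$, and $a(\lambda)$ is uniformly positive on $[0,\lambda_0]$. Hence all $\chi_p(\mathbf w)$ are bounded, and so are $\Hess(\mathbf w)$ and $Z$. By the domination in Step 1, all the series of Lemma \ref{lem:pos} are bounded on $[0,\lambda_0)$.

\emph{Step 3: the roots of $a(\lambda_0)$ are simple.} Consider an edge polynomial $1+\sum_{0<k<n}a_kw^k+w^n$, and put $\theta_j=(2j+1)\pi/n$. The logarithms of the roots are affine in $t$ by Theorem \ref{thm:flat}(a). A first order computation at $t=0$ gives
\[
\log w_j=\sqrt{-1}\,\theta_j+\frac1n\sum_kt_ke^{\sqrt{-1}k\theta_j}.
\]
At $t=-\lambda s$ the difference of the arguments of $w_j$ and $w_{j-1}$ is thus
\[
\frac{2\pi}n-\frac{2\lambda}n\sum_ks_k\sin\frac{\pi k}n\cos\frac{2\pi jk}n .
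\]
These differences add up to $2\pi$, and the one with $j=0$ is the smallest. When it vanishes, the conjugate roots $w_0$ and $w_{-1}$ meet on the positive axis. So positivity on $[0,\lambda_0]$ keeps all roots distinct.

\emph{Step 4: the contradiction.} By Steps 1 and 3, the components of $\Psi_{a(\lambda_0)}$ have a nonempty finite set of common zeros on $\bS$, all in the torus. So the general fiber of $\Psi_{a(\lambda_0)}$ is reduced and has fewer than $|G|$ points. Take a sequence $\lambda\to\lambda_0$. After passing to a subsequence, each point of $\Psi_{a(\lambda)}^{-1}(u)$ either converges in the torus or tends to infinity in the direction of a common zero. The second case occurs, and in it $\chi_{p_1}\to\infty$. So the product $\Pi$ of the values of $\chi_{p_1}$ on the fiber is unbounded.

On the other hand, let $\Sigma$ be the sum of the critical values of $\sW-\sum u_i\log\chi_{p_i}$. Then $\partial_{u_1}\Sigma=-\log\Pi$, and $\partial_\lambda\Sigma=-\tr(s*)$ by \eqref{eq:trace}. Therefore $\partial_\lambda\log\Pi=\partial_{u_1}\tr(s*)$, which is bounded by Step 2. This is a contradiction. \qed

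\begin{example}
Let $\cX=[\bC^3/\bZ_3]$ with weights $(1,1,1)$. Then $H=x_1+x_2+(x_1x_2)^{-1}+a$ is positive exactly when $a>-3$, and
\[
t=a\cdot{}_3F_2\big(\tfrac13,\tfrac13,\tfrac13;\tfrac23,\tfrac43;-a^3/27\big).
\]
So $F_0$ has radius of convergence $3\cdot{}_3F_2(\frac13,\frac13,\frac13;\frac23,\frac43;1)$. The inverse mirror map and all $F_g$ converge on the disk of this radius.
\end{example}

\appendix
\section{Proof of Lemma \ref{lem:contract}}\label{app}

Suppose that $b|_E$ is nowhere an immersion. Near a general point of $E$ choose coordinates $(\epsilon,\theta,\dots)$ such that $E=\{\epsilon=0\}$ and $\partial_\theta b=0$ on $E$.

For $\epsilon\neq0$ the curves $\Cbar$, marked by their punctures, are stable maps to $\bS$. The moduli stack of stable maps is proper. The classifying map is meromorphic, since it factors through the algebraic variety of polynomials with ordered roots. After moving to a general point of $E$ and replacing $\epsilon$ by a root, we may therefore extend the family to a family of stable maps across $E$. Its total space is normal, and the divisor $\epsilon=0$ on it is reduced.

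Let $\omega=\omega_{\partial_\theta a}$. For $\epsilon\neq0$ it is a section of the relative dualizing sheaf twisted by the marked points. Differentiating the equation $H=0$ gives
\begin{equation}\label{eq:symp}
\omega=\pm\big(\partial_\theta\log X\,d\log Y-\partial_\theta\log Y\,d\log X\big)
\end{equation}
in any monomial coordinates and any local trivialization of the family. Here $d$ is the differential along the fibers. We claim that $\omega$ is holomorphic and vanishes at a general point of each component of the divisor $\epsilon=0$. On this divisor the family maps into the curve $\Cbar_b$, which does not depend on $\theta$.

If the point maps into the torus, then \eqref{eq:symp} is holomorphic near it. It vanishes for $\epsilon=0$, because the fiber direction and the $\theta$ direction both map to the tangent direction of one fixed curve.

Otherwise, the component of the fiber through the point is contracted to one of the finitely many boundary points of $\Cbar_b$. This is not a torus fixed point, because the corner coefficients are nonzero. Take monomial coordinates $(\xi,w)$ in which its boundary divisor is $\xi=0$. Near our point, $\xi$ is a power of $\epsilon$ times a unit. Also $w=w_0+O(\epsilon)$, where $w_0\neq0$ depends neither on $\theta$ nor on the fiber coordinate. So \eqref{eq:symp} is again holomorphic and $O(\epsilon)$. This proves the claim.

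By normality, $\omega=\epsilon\,\omega'$ for a holomorphic section $\omega'$ of the twisted dualizing sheaf. On each neck, $\omega'$ is a bounded multiple of the logarithmic differential of the plumbing coordinate. So its periods over flat cycles are $O(|\log\epsilon|)$ as $\epsilon\to0$ along a ray. The periods of $\omega$ therefore tend to zero.

Moreover $\partial_\theta t_o=0$ on $E$ for a corner $o$, since $t_o$ is a coordinate of $b$. By Theorem \ref{thm:flat}(b), $\partial_\theta(t\circ b)=0$ on $E$. This contradicts the assumption that $t\circ b$ is an immersion on $E$. \qed

\end{document}
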